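\documentclass{amsproc}

\usepackage{tikz}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Separating Thicknesses by Counting Cells]{Separating Thickness from Geometric Thickness\\ by Counting Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Eppstein's theorem that graphs of
thickness three can have arbitrarily large geometric thickness. A count
of the cells formed by a set of lines replaces both the Ramsey theory and
the case analysis. For Eppstein's graphs, the resulting bound is tight up
to a constant factor.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

A {\em layered drawing} of a graph places the vertices at distinct points
of the plane, draws each edge so that it avoids all vertices other than
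its endpoints, and divides the edges into {\em layers}, within each of
which edges may meet only at common endpoints. We compare two measures of
the number of layers that a graph $G$ needs~\cite{DEH,Kai}.

\begin{enumerate}
\item
If edges may be curved, the least possible number is the {\em thickness}
$\theta(G)$. It is also the least number of planar graphs with union $G$.

\item
If edges must be line segments, the least possible number is the
{\em geometric thickness} $\bar\theta(G)$.
\end{enumerate}

Clearly $\theta(G)\le\bar\theta(G)$. Eppstein~\cite{Epp} proved that
$\bar\theta$ is unbounded already on graphs of thickness three. He applies
the Erd\H{o}s--Szekeres theorem and several rounds of Ramsey's theorem to
make a drawing uniform, and then excludes ``inner'' drawings and six types
of ``outer'' drawings. Bar\'at, Matou\v{s}ek, and Wood~\cite{BMW} later
gave a shorter proof of the weaker statement with thickness at most five,
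using $9$-regular graphs. Their proof counts graphs, and depends on two
substantial results: the bound on the number of order types that comes
from the Milnor--Thom theorem, and the exponential bound on the number of
crossing-free graphs on a point set. For thickness three, we know of no
earlier proof other than Eppstein's.

The proof below uses Eppstein's graphs, which have $n$ vertices of high
degree and a vertex of degree three for each triple of these. We show that
each layer of a straight-line drawing gives rise to $O(n)$ lines, such
that the position of a degree-three vertex among the lines almost
determines its neighbors in that layer. The lines of three layers form
only $O(n^2)$ cells, which is too few for $\binom n3$ triples.

\begin{theorem}[Eppstein]
\label{thm:main}
For each positive integer $t$ there is a graph $G$ with $\theta(G)=3$ and
$\bar\theta(G)\ge t$.
\end{theorem}

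\begin{proof}
As in~\cite{Epp}, let $G_3(n)$ be the bipartite graph that joins each
three-element subset of $\{1,\dots,n\}$ (a {\em tripleton}) to its three
elements (the {\em singletons}). Take $G=G_3(n)$ with $n=(43t)^3+3$. Then
$\bar\theta(G)\ge t$ by Lemma~\ref{lem:count} below.

Giving the edges at each tripleton three different colors splits $G$ into
three star forests, so $\theta(G)\le3$. To see that equality holds,
suppose that $G$ is a union of two planar graphs. Through each tripleton
choose a two-edge path that lies in one of them. The paths in each planar
graph form a subdivided planar multigraph on the singletons, so by Euler's
formula they connect fewer than $3n$ distinct pairs. Each pair belongs to
$n-2$ tripletons. Hence $\binom n3<6n(n-2)$, which is false for $n\ge37$.
\end{proof}

Sections~\ref{sec:layer} and~\ref{sec:count} prove Lemma~\ref{lem:count}
from first principles. Section~\ref{sec:tight}, which is not needed for
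the theorem, shows that the lemma loses only a constant factor.

\section{Restriction to One-Sided Layers}
\label{sec:layer}

Consider a straight-line layered drawing of $G_3(n)$. After a small
perturbation, no three vertices are collinear and no two lie on a vertical
line. Split each layer into two {\em one-sided layers}, according to
whether the singleton of an edge is its left or its right endpoint. In
this section we fix a one-sided layer and ignore all other edges. By
symmetry, we may suppose that the singletons are the left endpoints.

The {\em fan} of a singleton is the list of its edges, ordered from bottom
to top by slope. From each singleton shoot an open ray vertically upward.
If the ray hits an edge, let $g$ be the first edge hit, and cut the fan
containing $g$ immediately below $g$. There are at most $n$ fans and at
most $n$ cuts, so we obtain at most $2n$ nonempty pieces, which we call
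{\em bundles} (Figure~\ref{fig:bundles}).\footnote{Vertical rays, and the
floors and ceilings used below, are borrowed from trapezoidal
decompositions~\cite[Chapter~6]{BCKO}. The count of bundles is analogous
to the linear bound for Davenport--Schinzel sequences of order
two~\cite{SA}. No result on either subject is used.}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!30] (0,0)--(3,0.6)--(3,1.14)--cycle;
\draw (0,0)--(2.6,1.7) (0,0)--(3,0.6) (0,0)--(3.4,-0.75)
      (2,-0.05)--(3.7,-0.3);
\draw[line width=1.6pt] (0,0)--(5,1.9) (0,0)--(4.6,-1.7)
      (2,-0.05)--(4.3,0.35);
\draw[densely dashed,->] (2,-0.05)--(2,0.4);
\foreach \x/\y in {2.6/1.7,3/0.6,3.4/-0.75,3.7/-0.3,5/1.9,4.6/-1.7,4.3/0.35}
  \fill (\x,\y) circle (1.6pt);
\filldraw[fill=white] (0,0) circle (2.2pt);
\filldraw[fill=white] (2,-0.05) circle (2.2pt);
\node at (-0.25,0) {$v$};
\node at (1.73,-0.05) {$w$};
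\node at (3.22,0.62) {$p$};
\node at (2.7,0.78) {$T$};
\node at (4,1.75) {$s$};
\end{tikzpicture}
\caption{The ray from $w$ cuts the fan of $v$ into two bundles. The heavy
edges are the spines of Lemma~\ref{lem:lines}.}
\label{fig:bundles}
\end{figure}

\begin{lemma}
\label{lem:triangle}
Let $T$ be a triangle bounded by a vertical segment and two edges $e$ and
$f$ from the same bundle of a singleton $v$. Then every edge that meets
the interior of $T$ is incident to $v$.
\end{lemma}

\begin{proof}
Follow an edge leftward from an interior point of $T$. It cannot cross $e$
or $f$, so it ends at $v$ or at a singleton interior to $T$. It therefore
suffices to show that there is no interior singleton.

Suppose that $w$ is the leftmost one, and let $e$ be below $f$. The first
edge $g$ hit by the ray from $w$ either equals $f$ or meets the interior
of $T$. In the latter case its left endpoint, being to the left of $w$,
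must be $v$. Thus $g$ belongs to the fan of $v$, above $e$ and not above
$f$. The cut just below $g$ then puts $e$ and $f$ into different bundles,
a contradiction.
\end{proof}

The {\em cells} of a set of lines are the open regions into which the
lines divide the plane.

\begin{lemma}
\label{lem:lines}
For each one-sided layer there is a set of at most $6n$ lines such that
the tripletons in any one cell have, in total, at most two neighbors in
that layer.
\end{lemma}

\begin{proof}
In each bundle, call the edge that reaches farthest to the right the
{\em spine}. For each spine, take the line containing it and the vertical
lines through its two endpoints.

Let $C$ be a cell. All vertical lines through $C$ meet the same spines,
and meet them in the same order, because spines do not cross. Moreover,
$C$ lies wholly above or wholly below each of these spines. Hence all
points of $C$ have the same first spine above them, the {\em ceiling} of
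$C$, and the same first spine below them, the {\em floor} of $C$. (Either
may be absent.)

Now let $vp$ be an edge whose tripleton $p$ lies in $C$, and let $s$ be
the spine of its bundle. Since $p$ is on none of the lines, $s\ne vp$, so
$s$ passes directly above or below $p$. Move vertically from $p$ toward
$s$. The first spine encountered is either $s$, or an edge entering the
triangle bounded by $vp$, $s$, and the vertical segment from $p$ to $s$.
By Lemma~\ref{lem:triangle}, this spine is incident to $v$. So $v$ is the
singleton of the ceiling or of the floor of $C$.
\end{proof}

\section{Completion of the Proof}
\label{sec:count}

\begin{lemma}
\label{lem:count}
If $G_3(n)$ has a straight-line drawing with $k$ layers, then
$n-3<(43k)^3$.
\end{lemma}

\begin{proof}
Split the drawing into $2k$ one-sided layers. The {\em type} of a
tripleton $\{a,b,c\}$ with $a<b<c$ is the ordered triple of one-sided
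layers containing its edges to $a$, $b$, and $c$. There are $(2k)^3$
possible types.

Fix a type, and draw the lines of Lemma~\ref{lem:lines} for all three of
its layers, which need not be distinct. These are at most $m=18n$ lines.
They form at most $1+m(m+1)/2$ cells, since the $i$th line adds at most
$i$ cells. For a tripleton of this type in a given cell, the lemma leaves
at most two choices for each of $a$, $b$, and $c$, so the cell holds at
most eight such tripletons. In addition, each line holds at most two.
The number of tripletons of this type is therefore at most
\[
8\Bigl(1+\frac{m(m+1)}2\Bigr)+2m\le5m^2=1620\,n^2.
\]
Summing over the types gives
\[
\frac{n^2(n-3)}6<\binom n3\le(2k)^3\cdot1620\,n^2,
\]
and so $n-3<77760\,k^3\le(43k)^3$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Tightness of the Bound}
\label{sec:tight}

Eppstein~\cite{Epp} gave the upper bound
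$\bar\theta(G_3(n))\le\lceil(n-2)/2\rceil$ and asked for the true rate of
growth. We answer this by matching Lemma~\ref{lem:count} with a drawing.
Each layer will consist of nearly parallel edges, a device used for
$2$-degenerate graphs by Jain, Ricci, Rollin, and Schulz~\cite{JRRS}. The
next lemma supplies the directions.

\begin{lemma}
\label{lem:ratios}
For $n\ge3$ there is a set $S$ of $O(n^{1/3})$ real numbers such that, for
every $\lambda\in[1/n,1-1/n]$, some $u,v,w\in S$ with $u\ne w$ satisfy
\[
\Bigl\lvert\lambda-\frac{v-u}{w-u}\Bigr\rvert<\frac1{2n}.
\]
\end{lemma}

\begin{proof}
For each $\mu\in\{1/2,1/4,1/8,\dots\}$ with $\mu\ge1/n$, let
$q=\lceil(2\mu n)^{1/3}\rceil$, and include in $S$ the numbers
\[
v_j=\mu j/q,\qquad u_j=-\mu j/q^2,\qquad w_j=1+j/q^3
\qquad(j=0,1,\dots,2q).
\]
Each $\mu$ contributes $O((\mu n)^{1/3})$ numbers, and these bounds sum to
$O(n^{1/3})$.

Exchanging $u$ and $w$ replaces the ratio by one minus itself, so we may
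assume $\lambda\le1/2$. Take the $\mu$ with $\mu/2<\lambda\le\mu$, and
consider
\[
r=\lambda(w-u)-(v-u)=(\lambda-v)+(1-\lambda)u+\lambda(w-1).
\]
Choose $v$ among the $v_j$ so that the first term on the right lies in
$[0,\mu/q)$. As $u$ runs through the $u_j$, the second term falls from $0$
to at most $-\mu/q$, in steps of at most $\mu/q^2$. So we can choose $u$
to put the sum of the first two terms in $(-\mu/q^2,0]$. As $w$ runs
through the $w_j$, the third term rises from $0$ to at least $\mu/q^2$, in
steps of at most $\mu/q^3$. So we can choose $w$ with
$0\le r<\mu/q^3\le1/(2n)$. Dividing by $w-u\ge1$ finishes the proof.
\end{proof}

\begin{theorem}
\label{thm:tight}
$\bar\theta(G_3(n))=\Theta(n^{1/3})$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:count} gives the lower bound. For the upper bound, place
each singleton $a$ at $(a,0)$, and use one layer for each member $s$ of
the set $S$ of Lemma~\ref{lem:ratios}. For fixed $s$, the open strips
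\[
R(s,a)=\{(x,y):\abs{x+sy-a}<1/2\}\qquad(a=1,\dots,n)
\]
are convex and pairwise disjoint, and $R(s,a)$ contains singleton $a$.

For a tripleton $\{a,b,c\}$ with $a<b<c$, take $u,v,w$ from
Lemma~\ref{lem:ratios} with $\lambda=(b-a)/(c-a)$. The point defined by
$x+uy=a$ and $x+wy=c$ satisfies
\[
\abs{x+vy-b}=(c-a)\Bigl\lvert\frac{v-u}{w-u}-\lambda\Bigr\rvert<\frac12,
\]
so the open set $R(u,a)\cap R(v,b)\cap R(w,c)$ is nonempty. Place the
tripleton in this set, avoiding all lines through two vertices already
placed, and assign its edges to $a$, $b$, and $c$ to layers $u$, $v$, and
$w$ respectively. Then no edge passes through a vertex, and edges at the
same singleton meet only there. Edges of one layer at different singletons
lie in disjoint strips.
\end{proof}

\section{Conclusions}

The separation of thickness from geometric thickness follows from
comparing a quadratic number of cells with a cubic number of triples, and
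this comparison gives the right order of magnitude for $G_3(n)$. We close
with two questions.

\begin{enumerate}
\item
Is geometric thickness bounded on graphs of thickness two? This was asked
in~\cite{Epp}. Our count gives nothing when triples are replaced by pairs,
and indeed all $2$-degenerate graphs have geometric thickness at most
four~\cite{JRRS}.

\item
What is the largest geometric thickness of an $N$-vertex graph of
thickness three? Lemma~\ref{lem:count} gives $\Omega(N^{1/9})$, so no
bound in terms of the thickness and a subpolynomial function of $N$ is
possible. Malitz's theorem~\cite{Mal}, that a graph with $E$ edges has a
straight-line drawing in convex position with $O(\sqrt E)$ layers, gives
the upper bound $O(N^{1/2})$.
\end{enumerate}

\raggedright
\end{document}
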